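\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathrm{H}_1}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The abelianization of the twist subgroup]
{A short computation of the abelianization of the twist subgroup of a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a nonorientable surface of genus at least $3$, with any number of punctures and boundary components. We give a short proof of Stukow's formula for the first homology of the group $\T(N)$ generated by Dehn twists. The proof needs no finite generating set of $\T(N)$. The factor $\zz_{24}$ in genus $3$ is detected by a spin structure, and the factor $\zz$ in genus $4$ by reflections of Teichm\"uller space.
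\end{abstract}

\maketitle

\section{Introduction}
Throughout, $N=N_{g,s}^n$ is the connected sum of $g\geq3$ projective planes, with $s$ open disks removed (the \emph{holes}) and a set $\Sigma$ of $n$ interior points marked (the \emph{punctures}). Indices equal to zero are dropped. The \emph{mapping class group} $\M(N)$ consists of the isotopy classes of diffeomorphisms which preserve $\Sigma$ and fix $\partial N$ pointwise. The Dehn twists about all two--sided circles generate its \emph{twist subgroup} $\T(N)$.

\subsection{Background}
Lickorish \cite{Lick1,Lick2} showed that $\T(N_g)$ has index $2$ in $\M(N_g)$, and Birman and Chillingworth \cite{BC} identified $\M(N_3)$ with $\mathrm{GL}(2,\zz)$. The abelianization of $\M(N)$ was found by Korkmaz \cite{Kork1,Kork2} for $s=0$ and by Stukow \cite{StBd} in general.

The group $\HH(\T(N),\zz)$ was determined by Stukow in Theorem 8.1 of \cite{St}. He first derives a finite generating set of $\T(N)$ from the generators in \cite{StBd}, by Schreier's method and explicit computations with curves. He then finds relations among the classes of these generators. To show that there are no further relations he uses Szepietowski's presentations of $\M(N_{3,1})$ and $\M(N_4)$ \cite{Sz1,Sz2}. Presentations of the twist subgroup itself came later: a finite one for $s\leq1$, $n=0$ \cite{StPres}, and an infinite one for $n=0$ due to Kobayashi and Omori \cite{KO}. They too rest on presentations of mapping class groups.

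\subsection{Main results}
We give a new proof of Stukow's theorem for all $g\geq3$ and $s,n\geq0$; see Theorem \ref{tw:main}. His finite generating set is neither used nor reproved.

For the upper bound we treat all twists at once. Lickorish's theorem for closed surfaces reduces the comparison of two nonseparating circles to moving a circle over one hole or puncture, and a single lantern configuration handles all separating circles. For the lower bound, two geometric constructions replace the presentations of $\M(N_{3,1})$ and $\M(N_4)$; see Propositions \ref{prop:three} and \ref{prop:four}. We assume the two classical results on closed surfaces quoted above, together with standard facts on twists, diffeomorphism groups, spin structures and Teichm\"uller space, which are stated where they are used.

Several ideas are borrowed. The determinant in Lemma \ref{lem:jump}, the slide of a hole in Lemma \ref{lem:one}, the argument of Lemma \ref{lem:two} and the gluing of two holes in Proposition \ref{prop:sign} are adapted from \cite{St}. The use of lanterns in orientable subsurfaces goes back to Harer \cite{Harer}; see also \cite{KorkSurv}. Szepietowski \cite{Sz3} showed that $\M(N_4)$ has an infinite dihedral quotient; Proposition \ref{prop:four} constructs such a quotient geometrically. Central extensions defined by spin and pin structures, similar to the one in Proposition \ref{prop:three}, are studied in \cite{RW}.

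\section{Preliminaries}
A \emph{circle} is a simple closed curve in $N\setminus\Sigma$; the boundary components $u_1,\dots,u_s$ count as circles. \emph{Subsurfaces} are compact, connected and disjoint from $\Sigma$. Filling the holes and forgetting the punctures embeds $N$ in $N_g$. The induced map $\T(N)\to\T(N_g)$ is onto, because any circle of $N_g$ can be moved off the holes and punctures.

Let $\bar c\in\HH(N_g,\zz_2)$ be the class of a circle $c$, and let $w\neq0$ be the class with $x\cdot w=x\cdot x$ for all $x$. Then $c$ is two--sided if and only if $\bar c\cdot w=0$. A two--sided circle $c$ is of one of three kinds:
\begin{itemize}
\item \emph{separating}, if $\bar c=0$;
\item \emph{characteristic}, if $\bar c=w$, that is if $N\setminus c$ is connected and orientable (this requires $g$ even);
\item \emph{ordinary}, if $\bar c\notin\{0,w\}$, that is if $c$ is nonseparating and $N\setminus c$ is nonorientable.
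\end{itemize}
Two two--sided circles which cross exactly once are both ordinary.

Put $A=\HH(\T(N),\zz)$, written additively. Given an orientation of a neighbourhood of a two--sided circle $c$, let $[c]\in A$ be the class of the right twist $t_c$. Reversing the orientation changes the sign of $[c]$. Circles in an oriented subsurface always take the orientation from it. If $c$ bounds a disk with at most one puncture, or an unpunctured M\"obius strip, then $t_c=1$ \cite{Ep}.

\begin{prop}\label{prop:std}
Let $R$ be an oriented subsurface of $N$.
\begin{enumerate}
\item All circles which are nonseparating in $R$ have the same class in~$A$.
\item If $R$ is a torus with one hole and $a$ is nonseparating in $R$, then $[\partial R]=12[a]$.
\item Let $R$ be a sphere with four holes, and let a circle $z$ divide its boundary circles into two pairs. Then the sum of the four boundary classes is $[z]+[z']+[z'']$, for some circles $z',z''$ realizing the other two divisions into pairs.
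\end{enumerate}
\end{prop}
\begin{proof}
The mapping class group of $R$ is generated by twists and is transitive on nonseparating circles, which gives (1). Parts (2) and (3) are the two--chain relation and the lantern relation. See \cite{FM} for all of these.
\end{proof}

In particular, (1) applies to a regular neighbourhood of two two--sided circles crossing once.

\begin{tw}[Lickorish \cite{Lick1,Lick2}]\label{tw:Lick}
The index of $\T(N_g)$ in $\M(N_g)$ is $2$.\qed
\end{tw}

We say that two disjoint circles differ by a \emph{jump} if they bound an annulus in $N_g$ which contains exactly one hole or puncture.

\begin{lem}\label{lem:jump}
Let $c,c'$ be circles on $N$, both ordinary or both characteristic. Then for some $f\in\T(N)$, the circle $c'$ is obtained from $f(c)$ by finitely many isotopies and jumps.
\end{lem}
\begin{proof}
Suppose first that $N=N_g$. Put $k=2$ in the ordinary case and $k=g$ in the characteristic case. View $N_g$ as a sphere with $g$ crosscaps, $k$ of which are equally spaced along a round circle $c_0$ passing once through each of them. Then $c_0$ is of the same kind as $c$. Rotating a neighbourhood of $c_0$ and these crosscaps by $2\pi/k$, and damping the rotation outside, we get a diffeomorphism $h$ with $h(c_0)=c_0$.

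The loops around the crosscaps identify $\HH(N_g,\rr)$ with $\rr^g/\rr(1,\dots,1)$, and $h$ permutes the coordinates by a $k$--cycle. Since $k$ is even, $\det h_*=-1$. Twists act unipotently, so $h\notin\T(N_g)$. By the classification of surfaces, any circle of the same kind as $c_0$ is $f(c_0)=fh(c_0)$ for some diffeomorphism $f$. By Theorem \ref{tw:Lick}, either $f$ or $fh$ lies in $\T(N_g)$. So $\T(N_g)$ is transitive on the isotopy classes of circles of this kind.

For general $N$ we therefore find $f\in\T(N)$ such that $f(c)$ is isotopic to $c'$ in $N_g$. Shrink the holes to points. A generic isotopy passes over these points and the punctures finitely many times, one at a time, and each passage is a jump.
\end{proof}

\section{Homology classes of twists}
View $N$ as a torus with $g-2$ crosscaps, $s$ holes and $n$ punctures. Removing the crosscaps and small disks around the punctures leaves an orientable subsurface $R_0$ of genus one. Orient it, choose a circle $a_0$ which is nonseparating in $R_0$, and put
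\[\alpha=[a_0],\qquad \delta_i=[u_i]\quad(1\leq i\leq s).\]
If $g$ is even, let $\beta$ be the class of some characteristic circle.

\subsection{Generators}
\begin{lem}\label{lem:ord}
If $a$ is ordinary, then $[a]=\pm\alpha$.
\end{lem}
\begin{proof}
Conjugate elements have the same class, so by Lemma \ref{lem:jump} it suffices to compare ordinary circles $a,a'$ which differ by a jump. The complement of the annulus between them is connected and nonorientable. Hence an arc crossing the annulus can be closed up to a two--sided circle $d$ on $N$ which meets each of $a,a'$ once. By Proposition \ref{prop:std}(1), $[a]=\pm[d]=\pm[a']$.
\end{proof}

Let $P\subset N\setminus\Sigma$ be a pair of pants and $a$ a two--sided circle disjoint from $P$. Join $a$ to $P$ by an arc with interior disjoint from both. Call $z$ the boundary circle of $P$ on which the arc ends, and $x,y$ the other two. A regular neighbourhood of the union of $P$, the arc and $a$ is a sphere with four holes, bounded by $x,y,a$ and a fourth circle $a_z$. Once it is oriented, Proposition \ref{prop:std}(3) gives
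\begin{equation}\label{eq:lantern}
[x]+[y]-[z]=[a_x]+[a_y]-[a]-[a_z],
\end{equation}
where, for each $v\in\{x,y,z\}$, the circles $a_v$, $a$ and $v$ bound a pair of pants. If $a$ is ordinary and none of $x,y,z$ is, then $\bar a_v=\bar a+\bar v\notin\{0,w\}$. All four circles on the right are then ordinary, and Lemma \ref{lem:ord} yields
\begin{equation}\label{eq:pants}
[x]\pm[y]\pm[z]\in\gen{\alpha}.
\end{equation}

\begin{prop}\label{prop:gen}
The group $A$ is generated by $\alpha,\delta_1,\dots,\delta_s$ and, if $g$ is even, $\beta$.
\end{prop}
\begin{proof}
Let $B=\gen{\alpha,\delta_1,\dots,\delta_s}$. It contains the classes of ordinary circles.

Let $c$ be separating. One of its sides contains an ordinary circle $a$. This is clear if some side contains a handle. Otherwise each side is planar or has at most two crosscaps. As $g\geq3$, both sides are then nonorientable and one has genus $2$, and we take for $a$ a nonseparating two--sided circle in that side.

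The side of $c$ not containing $a$ is a boundary connected sum of $m\geq0$ pieces, each of which is a once punctured disk, an annulus around a hole, a M\"obius strip or a torus with one hole. If $m\leq1$, then $[c]$ is $0$, $\pm\delta_i$ or $\pm12\alpha$. If $m\geq2$, this side contains a pair of pants bounded by $c$ and two separating circles which cut off fewer pieces. So $[c]\in B$ by \eqref{eq:pants} and induction on $m$.

Finally, let $b,b'$ be characteristic circles which differ by a jump. They bound a pair of pants together with a circle around one hole or puncture. The complement of the annulus between them is orientable of genus $(g-2)/2\geq1$, so it contains an ordinary circle. By \eqref{eq:pants}, $[b']\equiv\pm[b]$ modulo $B$. By Lemma \ref{lem:jump}, every characteristic circle has class $\pm\beta$ modulo $B$.
\end{proof}

\subsection{Relations}
\begin{lem}\label{lem:one}
We have $\delta_1+\dots+\delta_s=12\alpha$ and $2\delta_i=0$ for all $i$.
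\end{lem}
\begin{proof}
We claim that in an oriented subsurface $R$ of genus one, the boundary classes add up to $12[a]$, where $a$ is nonseparating in $R$. For one boundary circle this is Proposition \ref{prop:std}(2). Otherwise cut off from $R$, along a circle $z$, a pair of pants containing two boundary circles $x,y$, and apply \eqref{eq:lantern} inside $R$. The four circles on the right are nonseparating in $R$, so $[x]+[y]=[z]$. The claim follows by induction. For $R=R_0$ it is the first relation.

Now slide the hole $u_i$ once through a crosscap, away from $a_0$ and from the other holes and punctures. The resulting diffeomorphism is not the identity on $u_i$, but conjugation by it is still an automorphism of $\T(N)$. On $A$ it fixes $\alpha$ and all $\delta_j$ with $j\neq i$, and sends $\delta_i$ to $-\delta_i$. Applying it to the first relation and subtracting, we get $2\delta_i=0$.
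\end{proof}

\begin{lem}\label{lem:two}
If $g\geq4$, then $2\alpha=0$.
\end{lem}
\begin{proof}
Let $Q$ be an oriented sphere with four boundary circles $a_\pm,c_\pm$. Glue $a_+$ to $a_-$ and $c_+$ to $c_-$ so that the orientation of $Q$ extends across neither seam. The result is $N_4$, and we obtain $N$ by placing the remaining crosscaps, holes and punctures in a small disk missing the circles below. Push $a_\pm,c_\pm$ slightly into $Q$ and use its orientation, so that $[c_-]=-[c_+]$.

Two disjoint arcs in $Q$, from $a_+$ to $c_+$ and from $a_-$ to $c_-$, with matching ends, form a circle $d$. It crosses each seam once, so it is two--sided. Orient its neighbourhood to agree with $Q$ along the first arc. Proposition \ref{prop:std}(1) gives $[a_+]=[d]=[c_+]$. Exchanging the roles of $c_+$ and $c_-$ gives $[a_+]=[c_-]$. Thus $2[c_+]=0$, and $c_+$ is ordinary.
\end{proof}

\begin{lem}\label{lem:high}
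If $g\geq5$, then all $\delta_i$ vanish, and so does $\beta$ for $g$ even. If $g\geq7$, then $\alpha=0$.
\end{lem}
\begin{proof}
Let $c$ be a boundary circle of an oriented subsurface $R$ of genus $r\geq2$, and let $a$ be nonseparating in $R$. We can build $R$ from a sphere with four holes, one of them $c$, by gluing the other three to a connected surface of genus $r-2$. The six lantern circles other than $c$ are then nonseparating in $R$. So $[c]+3[a]=3[a]$, that is $[c]=0$. If $r\geq3$, we can instead glue all four holes to a connected surface of genus $r-3$. This gives $4[a]=3[a]$, so $\alpha=0$.

The surface $N$ contains an orientable subsurface of genus $\lfloor(g-1)/2\rfloor$ with all $u_i$ in its boundary. A characteristic circle is a boundary component of an orientable subsurface of genus $(g-2)/2$. The lemma follows.
\end{proof}

\section{Cyclic quotients of the twist subgroup}
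An embedding of $N$ in another surface takes twists to twists, so it induces a homomorphism of twist subgroups. We also use the orientation double cover $S_{g-1}\to N_g$, whose points are the local orientations of $N_g$. It is a closed oriented surface of genus $g-1$. Every diffeomorphism of $N_g$ acts on it preserving the orientation, and we call this action its \emph{lift}.

\subsection{The action on $\HH(N_g,\zz_2)$}
The existence of the homomorphism $\sigma$ below is known from \cite{Kork1}. We include the short construction.

\begin{prop}\label{prop:sign}
If $g\leq6$, there is a homomorphism $\sigma\colon A\to\zz_2$ with $\sigma(\alpha)=1$ and $\sigma(\delta_i)=0$ for all $i$. If $g\leq4$ and $1\leq j<s$, there is a homomorphism $\sigma_j\colon A\to\zz_2$ with $\sigma_j(\delta_j)=1$ and $\sigma_j(\delta_i)=0$ for $i\neq j,s$.
\end{prop}
\begin{proof}
The intersection form makes $w^\perp/(w^\perp\cap\{0,w\})$ a symplectic space over $\zz_2$, of dimension $2$ for $g=3,4$ and $4$ for $g=5,6$. Boundary twists act trivially on it, and twists about ordinary circles act as transvections. Recall that $\mathrm{Sp}(2,\zz_2)$ and $\mathrm{Sp}(4,\zz_2)$ are the symmetric groups on $3$ and $6$ letters. The transvections are conjugate and generate these groups, so they are odd permutations. Let $\sigma$ be the sign.

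To define $\sigma_j$, join $u_j$ to $u_s$ by an annulus, fill the other holes and forget the punctures. This gives $N_{g+2}$, in which $u_j$ is ordinary. Pull back the homomorphism $\sigma$ of that surface.
\end{proof}

\subsection{Genus three}
The action on $\HH(N_3,\zz)$ modulo torsion is an isomorphism $\M(N_3)\cong\mathrm{GL}(2,\zz)$ \cite{BC}. Twists have determinant $1$, and the twists about two circles $a,b$ crossing once in an oriented handle map to the standard generators of $\mathrm{SL}(2,\zz)$. Hence
\begin{equation}\label{eq:SL}
\T(N_3)\cong\mathrm{SL}(2,\zz)=\gen{t_a,t_b\mid t_at_bt_a=t_bt_at_b,\ (t_at_b)^6=1}.
\end{equation}

\begin{prop}\label{prop:three}
Let $g=3$. If $s=0$, there is a homomorphism $\chi\colon A\to\zz_{12}$ with $\chi(\alpha)=1$. If $s\geq1$, there is a homomorphism $\chi\colon A\to\zz_{24}$ with $\chi(\alpha)=1$ and $\chi(\delta_i)=0$ for $i<s$.
\end{prop}
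\begin{proof}
For $s=0$, forget the punctures and abelianize \eqref{eq:SL}. For $s\geq1$, forget the punctures and fill all holes except $u=u_s$. So we may assume that $N=N_{3,1}$ is the complement of a disk $\Delta$ in $N_3$. Take $a=a_0$ and $b$ in $R_0$.

Let $F$ be the bundle of all tangent frames of $N_3$. It is also the bundle of positive frames of $S_2$, so it is connected. Restriction to $\Delta$ fibres $\mathrm{Diff}(N_3)$ over the space of embeddings of $\Delta$, which is homotopy equivalent to $F$. The components of $\mathrm{Diff}(N_3)$ are contractible \cite{EE}, so we obtain the usual Birman exact sequence
\[1\to\pi_1(F)\to\M(N_{3,1})\to\M(N_3)\to1.\]
A full rotation of a frame maps to $t_u^{\pm1}$, and conjugation by $f\in\M(N_{3,1})$ acts on $\pi_1(F)$ as the derivative of $f$ does.

A spin structure on $S_2$ is a homomorphism $\omega\colon\pi_1(F)\to\zz_2$ which is nonzero on the full rotation. By Johnson \cite{John}, spin structures correspond, equivariantly under orientation preserving diffeomorphisms, to functions $q\colon\HH(S_2,\zz_2)\to\zz_2$ with $q(x+y)=q(x)+q(y)+x\cdot y$. The handle containing $a$ and $b$ is covered by two disjoint handles, so the four circles lying over $a$ and $b$ form a basis of $\HH(S_2,\zz_2)$. Let $q$ be equal to $1$ on each of them. A transvection $x\mapsto x+(x\cdot v)v$ with $q(v)=1$ preserves $q$. Hence the lifts of $t_a$ and $t_b$ preserve $q$, and the corresponding $\omega$ is invariant under $\T(N_3)$.

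Let $G\supseteq\T(N_{3,1})$ be the preimage of $\T(N_3)$ in $\M(N_{3,1})$. We have shown that $\ker\omega$ is normal in $G$. The quotient is a central extension of the group \eqref{eq:SL} by $\gen{t_u}\cong\zz_2$. The braid relation holds in $G$, so for some $k\in\{0,1\}$,
\[G/\ker\omega=\gen{t_a,t_b,t_u\mid t_u\text{ central},\ t_u^2=1,\ t_at_bt_a=t_bt_at_b,\ (t_at_b)^6=t_u^k}.\]
Thus $\chi(t_a)=\chi(t_b)=k$ and $\chi(t_u)=12$ define a homomorphism to $\zz_{24}$. Restrict it to $\T(N_{3,1})$. The relation $12\alpha=[u]$ of Lemma \ref{lem:one} forces $k=1$.
\end{proof}

\subsection{Genus four}
We first write the twist about a characteristic circle as a product of two involutions.

\begin{lem}\label{lem:inv}
There are involutions $\varrho_0,\varrho_1$ of $N_4$, not conjugate in $\M(N_4)$, whose lifts act as $-1$ on $\HH(S_3,\zz)$ and whose product $\varrho_0\varrho_1$ is a twist about a characteristic circle $b$.
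\end{lem}
\begin{proof}
Let $R$ be the torus $\rr^2/\zz^2$ with two holes which are interchanged by $\iota(v)=-v$. Attach an annulus $\rr/\zz\times[-1,1]$ to $\partial R$ so that $\iota(\theta,1)=(\theta,-1)$. The closed surface obtained is nonorientable with Euler characteristic $-2$, so it is $N_4$. The core $b$ of the annulus is characteristic. Choose a smooth function $\lambda$ on $[-1,1]$ which vanishes near $-1$ and satisfies $\lambda(\tau)+\lambda(-\tau)=1$. For $k=0,1$ extend $\iota$ over the annulus by
\[\varrho_k(\theta,\tau)=(\theta+k\lambda(\tau),-\tau).\]
Then $\varrho_k^2=1$ and $\varrho_0\varrho_1=t_b$.

The lift of $\varrho_k$ fixes the eight points lying over the four fixed points of $\iota$. By the Riemann--Hurwitz formula its quotient is a sphere, so it acts as $-1$ on homology.

The group $\HH(N_4,\zz_2)$ is spanned by the classes coming from $R$ and by any cycle crossing $b$ once. As $R/\iota$ is a disk, $\iota$ acts as $-1$ on $\HH(R,\zz)$. An arc in $R$ from a fixed point of $\iota$ to $(0,1)$, its image under $\iota$ and the segment $\{0\}\times[-1,1]$ form a $\varrho_0$--invariant cycle crossing $b$ once. So $\varrho_0$ acts trivially on $\HH(N_4,\zz_2)$. Since $\bar b\neq0$, the involution $\varrho_1=\varrho_0t_b$ does not, and the two are not conjugate.
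\end{proof}

Let $X$ be the Teichm\"uller space of $N_4$, that is the space of hyperbolic metrics up to isotopy. We use the following standard facts \cite{Earle,EE,SS}. The space $X$ is diffeomorphic to $\rr^6$, and $\M(N_4)$ acts on it smoothly and properly discontinuously. A mapping class fixes a point if and only if it contains an isometry of that metric. Lifting metrics identifies $X$ with the fixed set of an antiholomorphic involution of the Teichm\"uller space of $S_3$. In particular, the complexified cotangent space at a point of $X$ is the space of holomorphic quadratic differentials on the covering Riemann surface.

\begin{prop}\label{prop:four}
If $g=4$, then $\beta$ has infinite order in $A$.
\end{prop}
\begin{proof}
It suffices to treat $N=N_4$, where $\beta=\pm[b]$ by Lemma \ref{lem:jump}.

Suppose that $\varrho\in\M(N_4)$ is conjugate to $\varrho_0$ or $\varrho_1$ and fixes $p\in X$. The isometry representing $\varrho$ lifts to an automorphism of the covering Riemann surface which acts as $-1$ on homology. Automorphisms of a Riemann surface of genus $3$ act faithfully on homology. So the surface is a hyperelliptic curve $y^2=P(x)$ with $\deg P=8$, and the lift is its unique hyperelliptic involution $y\mapsto-y$. In particular, \emph{$p$ determines $\varrho$}. On the basis
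\[\frac{x^j\,dx^2}{y^2}\quad(0\leq j\leq4),\qquad\frac{dx^2}{y}\]
of quadratic differentials this involution has eigenvalues $1,1,1,1,1,-1$. Hence \emph{near $p$ the involution $\varrho$ acts on $X$ as a reflection in a hypersurface}.

Let $W_k\subset X$ be the union of the fixed sets of all conjugates of $\varrho_k$. These fixed sets are pairwise disjoint hypersurfaces, and they form a locally finite family by proper discontinuity. Since $\varrho_0$ and $\varrho_1$ are not conjugate, $W_0$ and $W_1$ are disjoint, properly embedded, $\M(N_4)$--invariant hypersurfaces.

Let $D=\gen{r_0,r_1\mid r_0^2=r_1^2=1}$ and $W=W_0\cup W_1$. Join two points $p,p'\in X\setminus W$ by a path transverse to $W$, and write down $r_k$ at each crossing of $W_k$. A generic homotopy of the path changes this word only by inserting or deleting squares $r_k^2$. As $X$ is simply connected, the word defines an element $\ell(p,p')\in D$ depending only on $p$ and $p'$. Clearly
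\[\ell(p,p')\,\ell(p',p'')=\ell(p,p''),\qquad \ell(fp,fp')=\ell(p,p')\quad\text{for $f\in\M(N_4)$}.\]
Therefore $\varphi(f)=\ell(p,fp)$ is a homomorphism $\M(N_4)\to D$, and changing $p$ conjugates it.

The involution $\varrho_k$ has a fixed point in $X$: average a Riemannian metric and uniformize. If $p$ is close to that point, then $\ell(p,\varrho_kp)=r_k$. So for any $p$, the element $\varphi(\varrho_k)$ is conjugate to $r_k$. It follows that $\varphi(t_b)=\varphi(\varrho_0)\varphi(\varrho_1)$ is an odd power of $r_0r_1$. Thus it is a nontrivial element of the infinite cyclic subgroup $Z=\gen{r_0r_1}$ of index $2$ in $D$.

Take an ordinary circle $a$ disjoint from $b$. Then $\varphi(t_a)$ lies in the centralizer of $\varphi(t_b)$, which is $Z$. By Lemma \ref{lem:ord} and Proposition \ref{prop:gen}, $[a]$ and $[b]$ generate $A$, so the map $\T(N_4)\to D/Z$ is trivial. Hence $\varphi$ induces a homomorphism $A\to Z\cong\zz$ which is nonzero on $\beta$.
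\end{proof}

\section{Computing $\HH(\T(N),\zz)$}
\begin{tw}[Stukow \cite{St}]\label{tw:main}
For all $g\geq3$ and $s,n\geq0$,
\[
\HH(\T(N_{g,s}^n),\zz)\cong
\begin{cases}
\zz_{12}&\text{for $g=3$, $s=0$,}\\
\zz_{24}\times\zz_2^{s-1}&\text{for $g=3$, $s\geq1$,}\\
\zz_2\times\zz&\text{for $g=4$, $s=0$,}\\
\zz_2^{s}\times\zz&\text{for $g=4$, $s\geq1$,}\\
\zz_2&\text{for $g=5,6$,}\\
0&\text{for $g\geq7$.}
\end{cases}
\]
\end{tw}
\begin{proof}
Let $g\geq5$. By Proposition \ref{prop:gen} and Lemma \ref{lem:high}, $A=\gen\alpha$, and $A=0$ if $g\geq7$. For $g=5,6$ the order of $\alpha$ is $2$, by Lemma \ref{lem:two} and Proposition \ref{prop:sign}.

Let $g\leq4$. Put $e=12$ if $g=3$ and $s=0$, put $e=24$ if $g=3$ and $s\geq1$, and put $e=2$ if $g=4$. By Lemmas \ref{lem:one} and \ref{lem:two}, the subgroup $B=\gen{\alpha,\delta_1,\dots,\delta_s}$ is generated by $\alpha$ and the $\delta_i$ with $i<s$, and
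\begin{equation}\label{eq:rel}
e\alpha=0,\qquad 2\delta_i=0.
\end{equation}
Suppose that $m\alpha+\sum_{i<s}m_i\delta_i=0$. Applying $\chi$ of Proposition \ref{prop:three} if $g=3$, or $\sigma$ of Proposition \ref{prop:sign} if $g=4$, we see that $e$ divides $m$. So $\sum_{i<s}m_i\delta_i=0$, and applying $\sigma_j$ shows that each $m_j$ is even. Thus all relations follow from \eqref{eq:rel}, and
\[B\cong\zz_e\times\zz_2^{\max(s-1,0)}.\]
If $g=3$, then $A=B$ by Proposition \ref{prop:gen}. If $g=4$, then $A$ is generated by the finite group $B$ and by $\beta$, which has infinite order by Proposition \ref{prop:four}. Hence $A\cong B\times\zz$.
\end{proof}

\end{document}
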